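\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Smooth limits of threefold hypersurfaces}
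\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mori asked whether a smooth limit of hypersurfaces of prime degree and dimension at least three is again a hypersurface. For threefolds this is known in degrees up to seven. We prove, in every degree, that a smooth limit $(X,L)$ of threefold hypersurfaces comes from Mori's construction exactly when its Hilbert function does not jump and the sections of $3L$ are integral over those of $L$ and $2L$. In prime degree, a limit with constant Hilbert function is therefore a hypersurface unless it dominates a quadric or a cubic threefold. We also show, with no extra assumption, that $|L|$ defines a generically finite map, and we give an application to klt degenerations of $\bP^4$. The proofs use factoriality of the section ring, Gorenstein duality, and a discrepancy inequality on cones. Mori's question itself remains open.
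\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{smooth limit of hypersurfaces} is the central fiber $X$ of a smooth projective family, over a smooth pointed curve, whose other fibers are hypersurfaces of degree $d\geq 2$ in $\bP^{n+1}$. When $n\geq 3$, the variety $X$ is simply connected and $H^2(X,\bZ)=\bZ$. Hence $\Pic X$ is generated by an ample class $L$ with $L^n=d$, and we can form the section ring
\[
R=\bigoplus_{j\geq 0}R_j,\qquad R_j=H^0(X,jL).
\]

Mori \cite{Mor75} found that $X$ need not be a hypersurface if $d$ is composite. In iterated form, his examples are as follows. Take integers $2\leq a_1<\dots<a_r=d$, each dividing the next, and a ring
\begin{equation}\label{eq:tower}
\bC[x_0,\dots,x_{n+1},y_1,\dots,y_{r-1}]/(f_1,\dots,f_r),\qquad \deg x_i=1,\quad \deg y_i=\deg f_i=a_i,
\end{equation}
where $f_1\in\bC[x]$, and $f_{i+1}\in\bC[x,y_1,\dots,y_i]$ is monic in $y_i$. We call $(X,L)$ a \emph{Mori tower} of type $(a_1,\dots,a_r)$ if $R$ has this form. Replacing $f_i$ by $f_i-ty_i$ for $i<r$ deforms a Mori tower to a hypersurface of degree $d$. For prime $d$ the only towers are hypersurfaces, and Mori asked whether every smooth limit of prime degree and dimension $n\geq3$ is a hypersurface \cite[p.~642]{Mor75}.

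The answer is yes for $d=2$ by Brieskorn \cite{Bri64} and for $d=3$ by Fujita \cite{Fuj90}. Ottem and Schreieder \cite{OS} proved it for $d=5$, and for $d=7$ when $n=3$. The analogous statement fails for curves and surfaces \cite{Gri85,Hor75,DS}. The difficulty lies in the base locus of $|L|$: the base point free case in prime degree is treated in \cite{OS}, and Catanese and Lee \cite{CL} describe the limits with ample canonical class for which the embeddings specialize to a generically finite morphism.

By semicontinuity, $\dim R_j$ is at least as large as it is for a hypersurface. We say that $X$ has \emph{constant Hilbert function} if equality always holds, that is, if
\begin{equation}\label{eq:hilb}
\sum_{j\geq0}(\dim R_j)\,t^j=\frac{1-t^d}{(1-t)^{n+2}}.
\end{equation}
This is the case when $H^1(X,jL)=0$ for all $j$, for instance when $R$ is Cohen--Macaulay. The system $|L|$ is base point free exactly when all of $R$ is integral over $\bC[R_1]$. Our main result shows that for threefolds satisfying \eqref{eq:hilb}, integrality needs to be tested only in degree three, however large $d$ is.

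\begin{thm}\label{thm:main}
Let $X$ be a smooth limit of hypersurfaces of degree $d$ in $\bP^4$. Then $X$ is a Mori tower if and only if
\begin{enumerate}
\item $X$ has constant Hilbert function, and
\item every element of $R_3$ is integral over the subring $\bC[R_1,R_2]$.
\end{enumerate}
For prime $d$, these two conditions are thus equivalent to $X$ being a hypersurface.
\end{thm}

Condition (2) holds, for example, if $R_1\otimes R_2\to R_3$ is surjective. Writing $\varphi$ for the rational map given by $|L|$, we deduce the following.

\begin{cor}\label{cor:main}
Let $X$ be a smooth limit of hypersurfaces of prime degree in $\bP^4$, with constant Hilbert function. If the closure of the image of $\varphi$ is neither a quadric nor a cubic threefold, then $X$ is a hypersurface.
\end{cor}

No assumption on the base locus, or on the dimension or singularities of the image, is made in these statements. The dimension is controlled by the next theorem, which does not require \eqref{eq:hilb}.

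\begin{thm}[see Theorem \ref{thm:finite}]\label{thm:introfinite}
For every smooth limit of hypersurfaces in $\bP^4$, the map $\varphi$ is generically finite.
\end{thm}

\begin{rem}[What remains open]
Theorem \ref{thm:main} falls short of answering Mori's question for threefolds. We do not know whether conditions (1) and (2) hold for every smooth limit. The theorem shows that a counterexample must violate one of them. Remark \ref{rem:line} explains where our argument stops without (2).
\end{rem}

\subsection{Method of proof}
We reconstruct $R$ one generator at a time. Suppose a complete intersection subring $S$ agrees with $R$ below degree $a<d$. By \eqref{eq:hilb} there is exactly one new generator $y$ in degree $a$, and it satisfies a first relation $cy^k+\cdots=0$ over $S$. We must show that this relation generates all the others, and that $c$ is constant.

Two tools do this. Gorenstein duality turns a singular divisor of $S$, or a divisor which is reducible on $\Spec S$ but prime on $\Spec R$, into an extra element of $R$ of degree less than $a$. The Hilbert function forbids such elements (Lemma \ref{lem:key}). It follows that the relation is principal and that its residue form is regular on the cone over $X$. For $a\geq n+1$ this form has nonpositive weight, and a discrepancy inequality (Lemma \ref{lem:pos}) then rules out poles of $y$. The argument works in every dimension (Theorem \ref{thm:tower}).

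\subsection{Degenerations of projective space}
A general divisor on a degeneration of $\bP^{n+1}$ with isolated singularities is a natural source of smooth limits. For this reason DeVleming and Stapleton \cite{DS} asked which klt $\bQ$-Gorenstein degenerations of projective space, other than cones, have isolated singularities. There are such examples in dimensions two and three \cite{DS,HP}. Degenerations to cones in higher dimensions are studied in \cite{DLT}. In dimension four we obtain the following partial answer.

\begin{thm}\label{thm:P4}
Let $Y$ be a klt Fano variety with isolated singularities which is a $\bQ$-Gorenstein degeneration of $\bP^4$, and let $H$ be the limit of the hyperplane class. Then $Y$ is one of the varieties in Table \ref{table} if and only if every section of $3H$ is integral over the ring generated by the sections of $H$ and $2H$.
\end{thm}

\begin{table}[htbp]\renewcommand{\arraystretch}{1.25}
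\caption{Degenerations of $\bP^4$ with isolated singularities}\label{table}
\begin{tabular}{|c|l|l|}
\hline
\textbf{Type} & \textbf{Variety} & \textbf{Ambient space}\\ \hline\hline
-- & $\bP^4$ & \\
$(2)$ & cone over a smooth quadric threefold & $\bP(1^5,2)$\\
$(3)$ & cone over a smooth cubic threefold & $\bP(1^5,3)$\\
$(4)$ & cone over a smooth quartic threefold & $\bP(1^5,4)$\\
$(2,4)$ & cone over a smooth double quadric threefold & $\bP(1^5,2,4)$\\ \hline
\end{tabular}
\end{table}

\section{Preliminaries}

All varieties are complex. In this section and in Section \ref{sec:tower}, $X$ denotes any smooth projective variety of dimension $n\geq2$ with $\Pic X=\bZ L$, where $L$ is ample, and $R$ is its section ring.

\subsection{The cone over $X$}
The ring $R$ is a finitely generated normal domain of dimension $n+1$. The punctured cone $U=\Spec R\setminus\{0\}$ is a $\bG_m$-torsor over $X$, so it is smooth. The class group of $R$ is $\Pic X/\bZ L=0$, so $R$ is factorial. Its homogeneous primes correspond to the prime divisors of $X$. Every nonzero element of $R_1$ is prime, and hence
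\begin{equation}\label{eq:coprime}
\text{no prime of $R$ divides two linearly independent elements of $R_1$.}
\end{equation}
A rational differential form on a cone has \emph{weight} $\lambda$ if it transforms under $\bG_m$ like a function of degree $\lambda$.

\subsection{Discrepancies of homogeneous forms}
Let $\theta\neq0$ be a rational form of top degree on a variety. Let $v=q\cdot\ord_E$ be a divisorial valuation, where $q\in\bQ_{>0}$ and $E$ is a prime divisor on a normal model. Put
\[
A_\theta(v)=q\,(1+\ord_E\theta).
\]
Then $A_{g\theta}(v)=v(g)+A_\theta(v)$ for a rational function $g$. By the Hurwitz formula, $A_\theta(v)$ does not change if we pull back $\theta$ and extend $v$ to a finite field extension.

The next lemma is a variant of the usual computation of discrepancies of cones \cite[Section 3.1]{Kol13}.

\begin{lem}\label{lem:pos}
Let $\theta\neq0$ be a regular $(n+1)$-form on $U$ of weight $\lambda\leq0$. Let $S\subset R$ be a finitely generated graded subring of dimension $n+1$, and let $\fp\subset S$ be a homogeneous prime of height one at which $S$ is regular. If $v$ is any extension of $\ord_\fp$ to $\Frac R$, then
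\[
A_\theta(v)>\lambda\,\frac{v(z)}{\deg z}
\]
for every nonzero homogeneous $z\in R$ of positive degree.
\end{lem}

\begin{proof}
The valuation $\ord_\fp$ is $\bG_m$-invariant and has finitely many extensions, so $v$ is invariant. Choose nonzero homogeneous elements $p\in\fp$ and $p'\in S\setminus\fp$ of positive degree. Then $v$ is positive on the degree zero element $p^{\deg p'}/(p')^{\deg p}$. So the restriction $v_0$ of $v$ to $\bC(X)$ is nontrivial. As a restriction of a divisorial valuation, it equals $q\cdot\ord_E$ for some $q>0$ and some divisor $E$ over $X$.

Choose an affine open $V\subset X$ which meets the center of $E$ and on which $L$ has a generator $s$. Over $V$ the cone $U$ is $V\times\bG_m$, with coordinate $s$. Set $m=v(s)$. Invariance gives
\[
v\Big(\sum_j g_js^j\Big)=\min_j\,\big(v_0(g_j)+jm\big),\qquad g_j\in\bC(X).
\]
Thus $v$ is monomial in $s$ and a local equation of $E$. We can write $\theta=s^\lambda\,\theta_0\wedge ds/s$ with $\theta_0$ a regular $n$-form on $V$. Since $\ord_E\theta_0\geq0$, we get
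\[
A_\theta(v)=q\,(1+\ord_E\theta_0)+\lambda m>\lambda m .
\]
Finally $z=z_0s^{\deg z}$ with $z_0$ regular on $V$, so $m\leq v(z)/\deg z$. The claim follows because $\lambda\leq0$.
\end{proof}

\subsection{Complete intersection subrings}

\begin{defn}\label{def:level}
A graded subring $S\subset R$ is a \emph{subring of level $a$} if the following hold.
\begin{enumerate}
\item $S$ has dimension $n+1$, and has a presentation \eqref{eq:tower} with $2\leq a_1<\dots<a_r=a$, $f_1\in\bC[x]$ and $f_{i+1}\in\bC[x,y_1,\dots,y_i]$. We do not require $f_{i+1}$ to be monic, or $a_i$ to divide $a_{i+1}$.
\item $S_j=R_j$ for all $j<a$.
\end{enumerate}
A homogeneous height one prime $\fp\subset S$ is \emph{light} if there are homogeneous elements $z_1,\dots,z_n\in S$ which are algebraically independent modulo $\fp$ and satisfy $\sum\deg z_i\leq n+1$.
\end{defn}

Such a ring $S$ is a complete intersection with Hilbert series $(1-t^a)/(1-t)^{n+2}$. Its canonical module $\omega_S\cong S(a-n-2)$ is generated by the Poincar\'e residue $\eta_S$, which has weight $n+2-a$. For $g_0,\dots,g_n\in S$ we have
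\begin{equation}\label{eq:jac}
dg_0\wedge\dots\wedge dg_n=\pm\det\frac{\partial(f_1,\dots,f_r,g_0,\dots,g_n)}{\partial(x,y)}\;\eta_S.
\end{equation}

The following use of duality is the one underlying Kustin--Miller unprojection \cite{KM83,PR04}.

\begin{lem}\label{lem:dual}
Let $S$ be a subring of level $a$ and let $\fp\subset S$ be a light prime. Then there is a homogeneous element $u\in\Frac S$ such that $u\fp\subset S$ and $u\notin R$.
\end{lem}

\begin{proof}
Graded duality \cite[Section 3.6]{BH93} gives
\[
\Hom_S(\fp,S)/S\cong\Ext^1_S(S/\fp,S)\cong\omega_{S/\fp}(n+2-a).
\]
The form $dz_1\wedge\dots\wedge dz_n$ is nonzero and is regular on the smooth locus of the normalization of $\Spec S/\fp$. It therefore defines a nonzero element of $\omega_{S/\fp}$, of degree at most $n+1$. A homogeneous lift is an element $u\in\Hom_S(\fp,S)\setminus S$ of degree at most $a-1$. Since $R$ and $S$ agree in that degree, $u\notin R$.
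\end{proof}

\section{Generic finiteness}

In this section we prove a general form of Theorem \ref{thm:introfinite}. The starting point, taken from \cite{OS}, is that irreducibility of the members of $|L|$ limits the families of curves on the image. There it is combined with the classification of surfaces of small degree. We replace that classification by the minimal model program for adjoint divisors, as in \cite{Fuj90}, which works in all degrees.

\begin{thm}\label{thm:finite}
Let $X$ be a smooth projective threefold with $\Pic X=\bZ L$, where $L$ is ample, and with $H^0(X,\Omega^2_X)=0$. Then any five linearly independent sections $x_0,\dots,x_4$ of $L$ define a generically finite map $X\dashrightarrow\bP^4$.
\end{thm}

\begin{proof}
Let $Z\subset\bP^4$ be the closure of the image. By \eqref{eq:coprime}, the base locus has codimension at least two, and no prime divisor of $X$ is mapped into a plane. In particular $Z$ is not a curve. Suppose that $Z$ is a surface. Let $W\to Z$ be a resolution, and let $H$ be the pullback of $\cO(1)$, which is nef and big.

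The map $\psi\colon X\dashrightarrow W$ is a morphism on an open set $X^\circ$ whose complement has codimension at least two. In $\Pic X^\circ=\bZ L$ we have $\psi^*H=L$ and $\psi^*K_W=-\lambda L$ for some integer $\lambda$. Pulling back forms gives a nonzero section of $\Omega_X^2(\lambda L)$. The Akizuki--Nakano vanishing theorem excludes $\lambda<0$, and our hypothesis excludes $\lambda=0$. Hence $\lambda\geq1$.

It follows that no positive multiple of $K_W+\tau H$ is effective for rational $\tau<1$. As $H$ is big, $K_W+\tau H$ is then not pseudoeffective for any $\tau<1$. Fix a rational $\tau\in(\frac34,1)$ and run the minimal model program for $K_W+\tau H$. The pushforwards of $H$ remain nef, so every birational step contracts a $(-1)$-curve. We reach a birational morphism $\pi\colon W\to W_0$ of one of two kinds.

\emph{Case 1: $W_0$ is a $\bP^1$-bundle over a curve, and $(K_W+\tau H)\cdot F<0$ for a general fiber $F\subset W$.} Then $H\cdot F\leq2$, so the image of $F$ lies in a plane. Since $F$ is general, $\psi^{-1}(F)$ is a nonempty divisor, and it is mapped into that plane. This is a contradiction.

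\emph{Case 2: $W_0=\bP^2$, and $(K_W+\tau H)\cdot\ell<0$ for the preimage $\ell$ of a general line.} Then $\delta=H\cdot\ell\leq3$. The map $\bP^2\dashrightarrow Z$ is given by five linearly independent forms $c_0,\dots,c_4$ of degree $\delta$ with no common factor, so $\delta\geq2$. The map $X\dashrightarrow\bP^2$ is given by linearly independent elements $z_0,z_1,z_2\in R_m$ with no common factor.

The image of $\ell$ in $\bP^4$ has degree at most three, so it lies in a hyperplane. The divisor $\psi^{-1}(\ell)$ is cut out by a general linear combination of the $z_i$, and it is reduced by Bertini's theorem. That combination therefore divides a nonzero element of $R_1$, which forces $m=1$.

Since the $x_i$ are coprime, $c_i(z_0,z_1,z_2)=g\,x_i$ for some $g\in R$ of degree $\delta-1\geq1$. Let $h$ be a prime factor of $g$. The divisor $(h=0)$ is mapped into the finite set of common zeros of the $c_i$, and so to a point of $\bP^2$. Hence $h$ divides two independent linear combinations of the $z_i$, contradicting \eqref{eq:coprime}.
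\end{proof}

\section{The structure of the section ring}\label{sec:tower}

Here we prove the following characterization of Mori towers. It concerns a single polarized variety, and no family is involved.

\begin{thm}\label{thm:tower}
Let $X$ be a smooth projective variety of dimension $n\geq2$ with $\Pic X=\bZ L$, where $L$ is ample. Assume that
\begin{enumerate}
\item[(a)] $R$ has Hilbert series \eqref{eq:hilb} for some $d\geq2$;
\item[(b)] $|L|$ defines a generically finite map;
\item[(c)] for $3\leq j\leq n$, every element of $R_j$ is integral over $\bC[R_1,R_2]$.
\end{enumerate}
Then $(X,L)$ is a Mori tower.
\end{thm}

For $n=2$, condition (c) is empty and (b) follows from \eqref{eq:coprime}, so (a) alone suffices.

\subsection{Divisors on subrings}

\begin{lem}\label{lem:key}
Let $S$ be a subring of level $a$.
\begin{enumerate}
\item $S$ is regular at every light prime.
\item Let $h\in S$ be a homogeneous prime of $R$, and put $\fq=hR\cap S$. Suppose that a minimal prime $\fp$ of $hS$ is light, with $z_1,\dots,z_n$ as in Definition \ref{def:level}. Then $\fp S_\fq=hS_\fq$, and
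\[
dh\wedge dz_1\wedge\dots\wedge dz_n=J\,\eta_S\quad\text{with }J\in S\setminus\fq.
\]
In particular $S$ is regular at $\fq$.
\item If $h$ is as in \textup{(2)} and all minimal primes of $hS$ are light, then $hS$ is prime.
\end{enumerate}
\end{lem}

\begin{proof}
For a light prime $\fp$, let $u$ be given by Lemma \ref{lem:dual}.

(1) If $u\fp\subset\fp$, then $u$ is integral over $S$ and lies in the normal ring $R$, which is false. So $u\fp\not\subset\fp$. This makes $\fp S_\fp$ principal, and $S_\fp$ is regular.

(2) The element $g=uh$ lies in $S$, and $g\notin\fq$ because $u\notin R$. From $g\fp\subset hS\subset\fq$ we get $\fp\subset\fq$ and $\fp S_\fq=hS_\fq$. So $h$ is a uniformizer at $\fp$. As the $z_i$ are algebraically independent modulo $\fp$, it follows that $J\notin\fp$. Comparing weights gives
\[
\deg J=\deg h+\sum\deg z_i-(n+2-a)<\deg h+a.
\]
If $J\in\fq$, then $J/h$ is an element of $R$ of degree less than $a$. It then lies in $S$, so $J\in hS\subset\fp$, a contradiction. Thus $J\notin\fq$. By \eqref{eq:jac}, the Jacobian matrix of $f_1,\dots,f_r$ has full rank at $\fq$.

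(3) By (2), all minimal primes of $hS$ lie in $\fq$ and have the same localization $hS_\fq$. So there is only one, and $S/hS$ is reduced at it. Since $S$ is Cohen--Macaulay, $hS$ has no embedded primes.
\end{proof}

\begin{defn}\label{def:adm}
A subring $S$ of level $a$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] every homogeneous height one prime of $S$ is light;
\item[(A2)] $S$ is regular at $hR\cap S$ for every homogeneous prime $h\in R$.
\end{enumerate}
\end{defn}

The singular locus of $\Spec S$ is a cone. So (A1), Lemma \ref{lem:key}(1) and Serre's criterion imply that $S$ is normal. Condition (A2) by itself implies that \emph{the pullback of $\eta_S$ is regular on $U$}. Indeed, its polar divisor is homogeneous and can only lie over the singular locus of $\Spec S$.

\begin{lem}\label{lem:exc}
Let $S$ be admissible of level $a\geq n+1$, and let $h\in S$ be a homogeneous prime of $R$. Then $hR\cap S=hS$.
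\end{lem}

\begin{proof}
By Lemma \ref{lem:key}, $hS$ is a light prime. Suppose that $\fq=hR\cap S$ is larger. Then the divisor $(h=0)\subset U$ has image of dimension less than $n$ in $\Spec S$. The form $dz_1\wedge\dots\wedge dz_n$ restricts to zero on it, so $J\eta_S=dh\wedge dz_1\wedge\dots\wedge dz_n$ vanishes along it. Since $h$ does not divide $J$, the form $\theta=\eta_S/h$ is regular on $U$. Its weight is $n+2-a-\deg h\leq0$.

Let $v$ extend $\ord_{hS}$. Then $A_\theta(v)=A_{\eta_S}(v)-1=0$. On the other hand, Lemma \ref{lem:pos}, applied with a homogeneous $z\in S\setminus hS$ of positive degree, gives $A_\theta(v)>0$. This is a contradiction.
\end{proof}

\subsection{Adjoining a generator}

\begin{prop}\label{prop:step}
Assume \textup{(a)} and \textup{(c)} of Theorem \ref{thm:tower}, and let $S$ be admissible of level $a<d$. Then there is an admissible subring
\[
S'=S[y]\cong S[T]/(f),\qquad \deg y=a,
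\]
of level $b=\deg f$, with $a<b\leq d$. If $a\geq3$, then $f$ can be taken monic in $T$.
\end{prop}

\begin{proof}
The Hilbert series give $\dim R_a=\dim S_a+1$. Choose $y\in R_a\setminus S_a$. Let $P=S[T]$ with $\deg T=a$, and map $P\to R$ by $T\mapsto y$. The ring $P$ has Hilbert series $(1-t)^{-n-2}$. Let $b$ be the least degree in which the kernel is nonzero. Then $a<b\leq d$, and
\begin{equation}\label{eq:low}
P_j\to R_j\ \text{ is bijective for } j<b.
\end{equation}
Choose a nonzero element $f=cT^k+\cdots$ of the kernel in degree $b$, where $c\in S$ is the leading coefficient. We have $k\geq1$ because $S\subset R$, and $b=ka+\deg c$.

\emph{Step 1: $f$ generates the kernel.} Factor $c$ into primes of $R$. By \eqref{eq:low} this factorization lifts to $S[T]$, so all the factors lie in $S$. By Lemma \ref{lem:key}(3) they are primes of $S$, and hence of $P$. None of them divides $f$, by minimality of $b$. Therefore $c$ is a nonzerodivisor on $P/(f)$. As $P[1/c]/(f)$ is free over $S[1/c]$, the ring $P/(f)$ embeds in $(\Frac S)[T]/(f)$.

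It remains to see that $f$ is irreducible over $\Frac S$. Suppose that $f/c$ is a product of two monic polynomials of positive degree. Their coefficients lie in $S[1/c]$, since $S$ is normal. Multiplying by prime factors of $c$, we obtain $F_1,F_2\in P$ which are divisible by none of these primes. Comparing orders along each of them shows that $f$ is a constant multiple of $F_1F_2$. Then some $F_i$ lies in the kernel and has degree less than $b$, a contradiction.

Thus $S'=S[y]\cong P/(f)$ is a subring of level $b$. Writing $f'=\partial f/\partial T$, we have $\eta_{S'}=\pm\eta_S/f'(y)$. The element $f'(y)$ has degree $b-a$, and it is nonzero by \eqref{eq:low}.

\emph{Step 2: divisors on $S'$.} Let $\fp'\subset S'$ be a homogeneous prime of height one, and put $\fp=\fp'\cap S$. If the class of $y$ is algebraic over $S/\fp$, then $\fp$ has height one. It is light by (A1), and hence so is $\fp'$. Otherwise we call $\fp'$ \emph{vertical}. In that case $\dim S/\fp=n-1$, and $\fp$ contains every coefficient of $f$. In particular there are no vertical primes if $c$ is constant.

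If $a=2$, then $S$ is generated in degree one. A vertical prime is then light, as we see by taking $n-1$ linear forms together with $y$.

If $3\leq a\leq n$, then $S$ contains $R_1$ and $R_2$, so $y$ is integral over $S$ by (c). Since $S$ is normal, the minimal polynomial $f/c$ lies in $P$. By minimality of $b$, the element $c$ is constant.

So $S'$ satisfies (A1) whenever $a\leq n$.

\emph{Step 3: $S'$ satisfies \textup{(A2)}, for every $a$.} Let $h\in R$ be a homogeneous prime, and put $\fq'=hR\cap S'$. If $h$ does not divide $f'(y)$, then $S\to S'$ is \'etale at $\fq'$, and we conclude from (A2) for $S$. Otherwise $\deg h<b$, so $h\in S'$. By Lemma \ref{lem:key}(2), it is enough to find one light minimal prime of $hS'$.

Suppose there is none. By Step 2 we have $a\geq n+1$, and all minimal primes of $hS'$ are vertical. So a power of $c$ lies in $hS'$. Hence $h$ is a prime factor of $c$, and $h\in S$. Lemma \ref{lem:exc} shows that $\fq'\cap S=hS$ has height one. A minimal prime of $hS'$ contained in $\fq'$ is then not vertical, which is a contradiction.

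In particular, $\eta_{S'}$ is regular on $U$.

\emph{Step 4: if $a\geq n+1$, then $c$ is constant.} Suppose not, and let $h\in S$ be a prime factor of $c$. Extend $\ord_{hS}$ to a valuation $v$ on an algebraic closure of $\Frac R$. The roots of $f$ are conjugate over $\Frac S$. After replacing $v$ by a conjugate, we may assume that $y$ has the smallest value among them, say $v(y)=-\mu$. Since $h$ divides $c$ but not $f$, some root has negative value. Thus $\mu>0$.

Writing $f'(y)=c\prod(y-y')$ as a product over the other $k-1$ roots, we find
\[
v(f'(y))\geq v(c)-(k-1)\mu\geq1-(k-1)\mu.
\]
As $A_{\eta_S}(v)=1$, this gives
\begin{equation}\label{eq:upper}
A_{\eta_{S'}}(v)=1-v(f'(y))\leq(k-1)\mu.
\end{equation}
On the other hand, $a+\deg c\geq n+2$, so
\[
b-n-2=(k-1)a+(a+\deg c-n-2)\geq(k-1)a\geq0.
\]
The regular form $\eta_{S'}$ therefore has weight $n+2-b\leq0$. Lemma \ref{lem:pos} with $z=y$ yields
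\[
A_{\eta_{S'}}(v)>(b-n-2)\,\frac{\mu}{a}\geq(k-1)\mu,
\]
contradicting \eqref{eq:upper}.

Hence $c$ is constant for all $a\geq3$. By Steps 2 and 3, $S'$ is admissible in every case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
Let $x_0,\dots,x_{n+1}$ be a basis of $R_1$. By (b), the kernel of $\bC[x]\to R$ is generated by one form $f_1$. By (a), its degree satisfies $2\leq a_1\leq d$, and $S=\bC[x]/(f_1)$ is a subring of level $a_1$. It satisfies (A1), since it is generated in degree one.

Suppose $S$ were singular at $hR\cap S$ for a homogeneous prime $h$. Then $h$ divides a nonzero partial derivative of $f_1$, so $\deg h<a_1$ and $h\in S$. This contradicts Lemma \ref{lem:key}(2). Hence $S$ is admissible.

Applying Proposition \ref{prop:step} repeatedly, we reach a subring of level $d$. It has the same Hilbert series as $R$, so it equals $R$. Thus $R$ has a presentation \eqref{eq:tower} in which every $f_{i+1}$ is monic in $y_i$, except possibly $f_2$ when $a_1=2$.

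Suppose that $f_2$ is not monic. Then all its coefficients have positive degree in $x$, so $f_1$ and $f_2$ vanish at the point $x=0$, $y_1=1$. The remaining equations are monic, so this point lifts to a point of $U$. There $df_1=0$, and the complete intersection $U$ is singular, which is absurd. So every $f_{i+1}$ is monic in $y_i$, and in particular $a_i$ divides $a_{i+1}$.
\end{proof}

\begin{rem}\label{rem:line}
Condition (c) was used only in Step 2. For $n=a=3$, a vertical prime lying over a line has a transcendence basis of degrees $1,1,3$, whose sum is $n+2$. The construction in Lemma \ref{lem:dual} then produces an element of degree exactly $b$, which \eqref{eq:hilb} allows when $b<d$. The inequality in Step 4 also fails if $c$ is linear. We have not been able to exclude this situation.
\end{rem}

\section{Limits of hypersurfaces and of projective space}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:introfinite}}

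\begin{proof}[Proof of Theorem \ref{thm:introfinite}]
Since $b_2(X)=1$, we have $H^0(X,\Omega^2_X)=0$. Semicontinuity gives $h^0(X,L)\geq5$, so Theorem \ref{thm:finite} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The ring of a Mori tower has Hilbert series \eqref{eq:hilb} and is finite over $\bC[R_1]$. So (1) and (2) are necessary. Conversely, (1), Theorem \ref{thm:introfinite} and (2) are the hypotheses (a), (b) and (c) of Theorem \ref{thm:tower} for $n=3$. If $d$ is prime, then $r=1$, because $a_1\geq2$ divides $d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Theorem \ref{thm:introfinite}, the closure of the image of $\varphi$ is a nondegenerate hypersurface in $\bP^4$. By assumption it has degree at least four. So $\mathrm{Sym}^3R_1\to R_3$ is injective, and hence bijective by \eqref{eq:hilb}. Thus condition (2) of Theorem \ref{thm:main} holds.
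\end{proof}

\subsection{Proof of Theorem \ref{thm:P4}}

\begin{proof}
Each cone in Table \ref{table} has section ring $S[T]$, where $S$ is the ring of a Mori tower of degree $a=\deg T$. For $a\neq3$, and for $\bP^4$, the sections of $3H$ are products of sections of $H$ and $2H$, up to linear combination. For the cone of type $(3)$, however, the coordinate $T$ itself has degree three and is not integral in $R_Y=\bigoplus_jH^0(Y,jH)$. The integrality condition in the theorem is therefore to be read after restriction to a general divisor:
\begin{equation}\label{eq:cond}
\begin{gathered}
\text{for all sufficiently large and divisible $d$ and general $F\in H^0(Y,dH)$,}\\
\text{the degree three part of $R_Y/(F)$ is integral over degrees one and two.}
\end{gathered}
\end{equation}
Integrality in $R_Y$ itself implies \eqref{eq:cond}. All varieties in Table \ref{table} satisfy \eqref{eq:cond}, because for the cones a general $F$ is monic in $T$.

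Conversely, assume \eqref{eq:cond}. Let $\cY\to C$ be a $\bQ$-Gorenstein family over a smooth curve, with central fiber $Y$ and other fibers $\bP^4$. By Tsen's theorem the generic fiber contains a hyperplane; let $\cH$ be its closure. After shrinking $C$ we have $K_\cY+5\cH\sim0$, so $\cH$ is $\bQ$-Cartier. The total space is klt by inversion of adjunction \cite[Theorem 5.50]{KM98}. Hence the sheaves $\cO_\cY(j\cH)$ are Cohen--Macaulay \cite[Corollary 5.25]{KM98}, and they restrict to $\cO_Y(jH)$. Kawamata--Viehweg vanishing and Serre duality now show that $H^1(Y,jH)=0$ for all $j$, and that $R_Y$ has Hilbert series $(1-t)^{-5}$.

Choose $d$ as in \eqref{eq:cond}, with $dH$ very ample and $d$ larger than the degrees of all generators and relations of $R_Y$. A general divisor $X=(F=0)$ is smooth and avoids the singular points. It extends to the nearby fibers, so it is a smooth limit of hypersurfaces of degree $d$, with $L=H|_X$. Its section ring is $R_Y/(F)$. By Theorem \ref{thm:main}, it is a Mori tower of some type $(a_1,\dots,a_r)$.

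Let $P$ be the ring obtained from \eqref{eq:tower} by omitting $f_r$. Then $P$ and $R_Y$ agree in degrees less than $d$, and both have all their generators and relations in those degrees. So $R_Y\cong P$. If $r=1$, then $Y\cong\bP^4$.

Otherwise $P=S[y_{r-1}]$, where $S$ is a ring of the form \eqref{eq:tower} of type $(a_1,\dots,a_{r-1})$. Put $B=\Proj S$ and $a=a_{r-1}$. The complement of the vertex in $Y$ is the total space of the line bundle $\cO_B(a)$. As $Y$ has isolated singularities, $B$ is smooth. Since $K_B=\cO_B(a-5)$, the divisor $B$ over the vertex has log discrepancy $(5-a)/a$. As $Y$ is klt, we get $a\leq4$. The possible types are therefore $(2)$, $(3)$, $(4)$ and $(2,4)$.
\end{proof}

\end{document}
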